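\documentclass{elsart}
\usepackage{amssymb,amsfonts}
\newcommand{\trace}{\mathop{\rm Tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\conv}{\mathop{\rm conv}\nolimits}
\newcommand{\id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{frontmatter}
\title{Telescopic Relative Entropy\\ Optimal triangle inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Audenaert bounded the variation of the telescopic relative entropy (TRE) $S_a$ when one of its arguments changes. We find the exact maximal variation when both arguments change, for every initial value of the TRE. His two bounds are boundary cases of this result. We then prove triangle inequalities in the strict sense. For every $a\in(0,1)$ some positive power of $S_a$ satisfies the triangle inequality, and the square root does so if and only if $a=1/4$. The optimal power is the same for quantum states as for scalars, and we determine its asymptotics as $a\to0$ and $a\to1$. These statements rest on a transfer theorem: any list of TREs and trace norm distances along the sides of a polygon of quantum states is reproduced exactly by commuting states. We also extend the sharp semicontinuity bound of Berta, Lami and Tomamichel for the ordinary relative entropy to changes in both arguments.
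\end{abstract}
\end{frontmatter}

\section{Introduction\label{sec:intro}}
The quantum relative entropy $S(\rho||\sigma)=\trace\rho(\log\rho-\log\sigma)$ can jump from zero to infinity under an arbitrarily small change of either state. Audenaert \cite{TRE1} proposed the following bounded substitute, which he later renamed the quantum skew divergence \cite{QSD}.
\begin{definition}
Let $0<a<1$. The telescopic relative entropy (TRE) of two states $\rho$ and $\sigma$ is
\be
S_a(\rho||\sigma):=\frac{1}{-\log a}\,S(\rho||a\rho+(1-a)\sigma).
\ee
The same formula defines $S_a(x||y)$ for non-negative scalars.
\end{definition}
On states the TRE takes values in $[0,1]$. It fails the triangle inequality, and the following two replacements were established in \cite{TRE2} (see also \cite{QSD}). Here $T$ is the trace norm distance.
\begin{theorem}[Audenaert]\label{th:aud}
If $T(\rho_1,\rho_2)=\eps$ and $T(\sigma_1,\sigma_2)=\delta$, then for all states $\rho,\sigma$,
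\bea
|S_a(\rho_1||\sigma)-S_a(\rho_2||\sigma)|&\le&\eps-S_a(\eps||1),\label{eq:aud1}\\
|S_a(\rho||\sigma_1)-S_a(\rho||\sigma_2)|&\le&1-S_a(1||\delta).\label{eq:aud2}
\eea
\end{theorem}
Each bound is attained at a pair of orthogonal states. This leaves open what the best bound is for other values of the TRE, what it is when both arguments move, and whether some power of the TRE obeys the triangle inequality itself.

We answer these three questions in Section \ref{sec:main}. Theorem \ref{th:var} gives the exact maximal variation in terms of $\eps$, $\delta$ and the initial value of the TRE. Theorem \ref{th:power} characterises the powers of $S_a$ that satisfy the triangle inequality. It follows from a general result, Theorem \ref{th:polygon}, which reduces every inequality of triangle type for the TRE to the commuting case.

Our starting point is Frenkel's integral formula for the relative entropy \cite{frenkel}, in the form developed by Jen\v{c}ov\'a \cite{jencova} and by Hirche and Tomamichel \cite{HT}. This formula was used for continuity bounds in \cite{HT}, and Berta, Lami and Tomamichel \cite{BLT} obtained from it a sharp bound for a change in the first argument of $S$. Theorem \ref{th:ordinary} extends their bound to both arguments. Other bounds in both arguments, under different hypotheses, appear in \cite{ABDJCG}. As for strict triangle inequalities, the closest result is that of Virosztek \cite{virosztek} and Sra \cite{sra}: the square root of the quantum Jensen--Shannon divergence, a symmetrised form of $S_{1/2}$, is a metric. Powers of symmetric classical $f$-divergences were studied in \cite{KOV}. Our inequalities concern the TRE without symmetrisation.

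Section \ref{sec:pre} sets up the notation and the integral representation. The main results are proved in Section \ref{sec:proofs}.

\section{Preliminaries\label{sec:pre}}
\subsection{Notations}
States are density operators on a separable Hilbert space, and logarithms are natural. We write $X_+$ for the positive part of a self-adjoint operator $X$. A \emph{test} is an operator $P$ with $0\le P\le\id$. The trace norm distance is
$$
T(\rho,\sigma)=\trace(\rho-\sigma)_+=\max_P\trace(\rho-\sigma)P,
$$
where $P$ runs over tests. The binary entropy is $h(\eps)=-\eps\log\eps-(1-\eps)\log(1-\eps)$. Throughout,
$$
b=1-a,\qquad c=b/a,\qquad \ell=-\log a=\log(1+c).
$$

For $\gamma>0$, the minimal weighted error in discriminating $\rho$ from $\sigma$ is
\be
m_\gamma(\rho,\sigma):=\min_P\,[\trace\rho P+\gamma\trace\sigma(\id-P)]=1-\trace(\rho-\gamma\sigma)_+.\label{eq:m}
\ee
For probability densities its counterpart is $m_\gamma(p,q)=\int\min(p,\gamma q)$. We identify probability vectors with diagonal states.

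By (\ref{eq:m}), $m_\gamma$ is continuous and non-decreasing in $\gamma$, while $m_\gamma/\gamma$ is non-increasing. Moreover,
\bea
0\ \le\ m_\gamma(\rho,\sigma)&\le&\min(1,\gamma),\label{eq:mrange}\\
m_\gamma(\sigma,\rho)&=&\gamma\,m_{1/\gamma}(\rho,\sigma),\label{eq:mswap}\\
m_\gamma(\rho_2,\sigma_2)&\le&m_\gamma(\rho_1,\sigma_1)+T(\rho_1,\rho_2)+\gamma T(\sigma_1,\sigma_2).\label{eq:mlip}
\eea
For (\ref{eq:mlip}), apply the optimal test for the first pair to the second pair.

\subsection{Integral representations}
We use one result from the literature, Frenkel's formula \cite{frenkel,HT}, which holds on separable Hilbert spaces by \cite{jencova}. For all states $\rho,\sigma$,
$$
S(\rho||\sigma)=\int_1^\infty\left(\frac{\trace(\rho-\gamma\sigma)_+}{\gamma}+\frac{\trace(\sigma-\gamma\rho)_+}{\gamma^2}\right)d\gamma.
$$
The quantity $e_\gamma:=\min(1,\gamma)-m_\gamma$ equals $\trace(\rho-\gamma\sigma)_+$ for $\gamma\ge1$ and $\trace(\gamma\sigma-\rho)_+$ for $\gamma\le1$. Replacing $\gamma$ by $1/\gamma$ in the second term therefore gives
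\be
S(\rho||\sigma)=\int_0^\infty e_\gamma(\rho,\sigma)\,\frac{d\gamma}{\gamma}.\label{eq:frenkel}
\ee
We will work with the following bounded and normalised versions of the $f$-divergences of \cite{HT,HMT}.
\begin{definition}
Let $\mu$ be a positive measure on $(0,\infty)$ with $\int\min(1,\gamma)\,d\mu=1$. The associated \emph{testing divergence} $D$ and its \emph{kernel} $\phi$ are
\be
D(\rho||\sigma)=1-\int m_\gamma(\rho,\sigma)\,d\mu(\gamma),\qquad
\phi(x,y)=\int\min(x,\gamma y)\,d\mu(\gamma).
\ee
\end{definition}
The trace norm distance is the case where $\mu$ is the unit mass at $1$.
\begin{lemma}\label{lem:rep}
The TRE is a testing divergence. Its kernel is
\be
\phi_a(x,y)=\frac{x}{\ell}\log\left(1+\frac{cy}{x}\right)=x-S_a(x||y),\qquad \phi_a(0,y)=0.
\ee
\end{lemma}
\textbf{Proof.}
Let $\tau=a\rho+b\sigma$. Then $e_u(\rho,\tau)=0$ for $u\ge1/a$. The substitution $u=\gamma/(b+a\gamma)$ maps $(0,\infty)$ increasingly onto $(0,1/a)$, fixes $1$, and satisfies
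$$
\rho-u\tau=\frac{c}{c+\gamma}(\rho-\gamma\sigma),\qquad \frac{du}{u}=\frac{c\,d\gamma}{\gamma(c+\gamma)}.
$$
Hence (\ref{eq:frenkel}) gives
$$
S_a(\rho||\sigma)=\int e_\gamma(\rho,\sigma)\,d\mu(\gamma),\qquad d\mu(\gamma)=\frac{c^2\,d\gamma}{\ell\,\gamma(c+\gamma)^2}.
$$
Splitting the integral at $\gamma=x$, we find
$$
\ell\int\min(x,\gamma)\,d\mu=\frac{cx}{c+x}+x\left(\log\frac{c+x}{x}-\frac{c}{c+x}\right)=x\log(1+c/x).
$$
The case $x=1$ is the normalisation of $\mu$, and the kernel follows by homogeneity.
\qed

\subsection{Basic properties of testing divergences}
A kernel is continuous and concave on $[0,\infty)^2$, homogeneous of degree one, and non-decreasing in each argument. It satisfies $\phi(x,x)=x$ and $\phi(x,0)=\phi(0,y)=0$. For probability densities, Tonelli's theorem gives
\be
D(p||q)=1-\int\phi(p,q).\label{eq:classical}
\ee
By (\ref{eq:mrange}), (\ref{eq:mlip}) and dominated convergence, $D$ is jointly continuous in trace norm. The monotonicity properties of $m_\gamma$ imply $m_\gamma\ge\min(1,\gamma)\,m_1$, so that
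\be
0\le D(\rho||\sigma)\le T(\rho,\sigma).\label{eq:DT}
\ee
The class of testing divergences is closed under convex combinations and, by (\ref{eq:mswap}), under exchange of the two arguments.

\section{Main results\label{sec:main}}
We begin with the variation in both arguments. Fix a testing divergence $D$ with kernel $\phi$, the main case being $D=S_a$ and $\phi=\phi_a$. For $\eps,\delta\in[0,1]$, define on the rectangle $R=[0,1-\eps]\times[0,1-\delta]$ the function
$$
\Psi(x,y)=\phi(1-\eps-x,\delta)+\phi(\eps,1-\delta-y).
$$
For $s\in[0,1]$, put $V(s;\eps,\delta)=s$ if $s\le\eps+\delta$, and otherwise
\be
V(s;\eps,\delta)=\max\{\Psi(x,y):\ (x,y)\in R,\ \phi(x,y)=1-s\}.\label{eq:V}
\ee
The constraint set is compact and contains $(1-s,1-s)$.

\begin{theorem}\label{th:var}
Let $T(\rho_1,\rho_2)\le\eps$, $T(\sigma_1,\sigma_2)\le\delta$ and $D(\rho_1||\sigma_1)=s$. Then
\be
D(\rho_1||\sigma_1)-D(\rho_2||\sigma_2)\le V(s;\eps,\delta).
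\ee
For all $s,\eps,\delta\in[0,1]$, equality is attained by commuting states in dimension $3$.
\end{theorem}
For $s>\eps+\delta$, equality follows from (\ref{eq:classical}) on taking a maximiser $(x,y)$ in (\ref{eq:V}) and
\be
\begin{array}{ll}
\rho_1=\diag(1-x,x,0),\qquad&\rho_2=\diag(1-\eps-x,x,\eps),\\
\sigma_1=\diag(0,y,1-y),&\sigma_2=\diag(\delta,y,1-\delta-y).
\end{array}\label{eq:extremal}
\ee
For $s\le\eps+\delta$, take $\rho_1,\sigma_1$ as above with $x=y=1-s$. They are at distance $s$, so one can choose $\rho_2=\sigma_2$ on the segment joining them.

Eliminating $s$ gives the joint modulus of continuity of the TRE in closed form.
\begin{corollary}\label{cor:joint}
If $T(\rho_1,\rho_2)\le\eps$, $T(\sigma_1,\sigma_2)\le\delta$ and $\eps+\delta\le1$, then
\be
|S_a(\rho_1||\sigma_1)-S_a(\rho_2||\sigma_2)|\le1-S_a(1-\eps||\delta)-S_a(\eps||1-\delta),\label{eq:joint}
\ee
and the bound is attained. For $\eps+\delta>1$ the best bound is $1$.
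\end{corollary}
Theorem \ref{th:aud} consists of the cases $\delta=0$ and $\eps=0$. The right-hand side of (\ref{eq:joint}) is $\phi_a(1-\eps,\delta)+\phi_a(\eps,1-\delta)$. When $\eps,\delta>0$, this is strictly smaller than the sum $\phi_a(1,\delta)+\phi_a(\eps,1)$ of the bounds (\ref{eq:aud1}) and (\ref{eq:aud2}).

Theorem \ref{th:var} also improves each of those bounds separately. Indeed, $\phi_a$ is strictly increasing in each argument when the other is positive, so $V(s;\eps,\delta)<V(1;\eps,\delta)$ whenever $s<1$ and $\eps+\delta>0$. For example, if $\delta=0$, the maximum in (\ref{eq:V}) occurs at the smallest feasible $y$, which corresponds to $x=1-\eps$. Solving $\phi_a(1-\eps,y)=1-s$ gives, for $0<\eps<s=S_a(\rho_1||\sigma)$, the optimal bound
\be
S_a(\rho_1||\sigma)-S_a(\rho_2||\sigma)\le\eps+\frac{\eps}{\ell}\log\frac{1-(1-\eps)\,a^{(s-\eps)/(1-\eps)}}{\eps}.
\ee
Its value at $s=1$ is the bound (\ref{eq:aud1}).

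Next, we state the counterpart of Corollary \ref{cor:joint} for the ordinary relative entropy. A domination hypothesis is imposed on one of the two pairs only.
\begin{theorem}\label{th:ordinary}
Let $\rho_1\le M\sigma_1$, $T(\rho_1,\rho_2)\le\eps$ and $T(\sigma_1,\sigma_2)\le\delta$, where $\eps+\delta<1-1/M$. Then
\bea
\lefteqn{S(\rho_1||\sigma_1)-S(\rho_2||\sigma_2)}\nonumber\\
&\le&h(\eps)+(1-\eps)\log(1+M\delta)+\eps\log(M-1-M\delta).\label{eq:ordinary}
\eea
Equality is attained by commuting qubit states for all such $M,\eps,\delta$.
\end{theorem}
For $\delta=0$ this is the bound $h(\eps)+\eps\log(M-1)$ of \cite[Theorem 1]{BLT}. For $\eps+\delta\ge1-1/M$, the trivial bound $\log M$ is attained.

We now turn to triangle inequalities in the strict sense. For $x,y\ge0$, let
\be
g(x,y)=x\log\frac{x}{ax+by}+b(y-x),
\ee
and let $r(a)$ be the supremum of the exponents $r>0$ for which
\be
g(x,z)^r\le g(x,y)^r+g(y,z)^r\qquad\mbox{for all }x,y,z\ge0.\label{eq:scalar}
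\ee
\begin{theorem}\label{th:power}
Let $0<a<1$ and $r>0$.
\begin{enumerate}
\item[(i)] The inequality
\be
S_a(\rho||\tau)^r\le S_a(\rho||\sigma)^r+S_a(\sigma||\tau)^r\label{eq:power}
\ee
holds for all states if and only if $r\le r(a)$. For larger $r$ it fails for commuting qubit states.
\item[(ii)] We have $0<r(a)\le1/2$, with $r(a)=1/2$ if and only if $a=1/4$. In particular,
\be
\sqrt{S_{1/4}(\rho||\tau)}\le\sqrt{S_{1/4}(\rho||\sigma)}+\sqrt{S_{1/4}(\sigma||\tau)}.
\ee
\item[(iii)] At the ends of the range,
$$
r(a)\sim\frac{\log\log(1/a)}{\log(1/a)}\quad(a\to0),\qquad
r(a)\sim\frac{\log(3\sqrt3/2)}{-\log(1-a)}\quad(a\to1).
$$
\end{enumerate}
\end{theorem}
Thus $S_a^{r(a)}$ has every property of a metric except symmetry. We do not have a closed formula for $r(a)$ when $a\ne1/4$.

The step from scalars to operators is supplied by the following transfer theorem, in which indices are taken modulo $n$.
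\begin{theorem}\label{th:polygon}
Let $n\ge3$, let $D_1,\ldots,D_n$ be testing divergences, and let $\rho_1,\ldots,\rho_n$ be states. There exist probability vectors $p_1,\ldots,p_n$ of length $2n$ such that
\be
D_i(p_i||p_{i+1})=D_i(\rho_i||\rho_{i+1}),\qquad i=1,\ldots,n.
\ee
\end{theorem}
Each side of the polygon may carry the trace norm distance, or a TRE with its own parameter and orientation. Every relation between the sides that holds for probability vectors therefore holds for quantum states. For instance, the normalised Jensen--Shannon divergence $\frac12(S_{1/2}(\rho||\sigma)+S_{1/2}(\sigma||\rho))$ is a testing divergence. So the metric property on states proved in \cite{virosztek,sra} is also a consequence of its classical case \cite{ES}.

\section{Proofs\label{sec:proofs}}
We first prove the transfer theorem, then the bounds on the variation, and finally Theorem \ref{th:power}.

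The main construction replaces a chain of states by a classical chain with the same links and with endpoints at least as far apart. For a single pair of states, classical models of this kind appear in \cite{LHC,gour}. We join them by composing the relative Lorenz curves of \cite{BG}, an idea taken from the treatment of group privacy by Dong, Roth and Su \cite{DRS}.

\begin{proposition}\label{prop:chain}
Let $\rho_1,\ldots,\rho_n$ be states with $\rho_{i+1}\le M\rho_i$ for some $M$ and all $i<n$. There are probability densities $p_1,\ldots,p_n$ on $[0,1]$ such that, for all $\gamma>0$,
\bea
m_\gamma(p_i,p_{i+1})&=&m_\gamma(\rho_i,\rho_{i+1}),\qquad i<n,\label{eq:links}\\
m_\gamma(p_1,p_n)&\le&m_\gamma(\rho_1,\rho_n).\label{eq:ends}
\eea
\end{proposition}
\textbf{Proof.}
For $v\in[0,1]$, let
$$
L_i(v)=\sup\{\trace\rho_{i+1}P:\ 0\le P\le\id,\ \trace\rho_iP\le v\}.
$$
This function is non-decreasing, and it is concave because the tests form a convex set. Since $0\le L_i(v)\le Mv$ and $L_i(1)=1$, it is a Lipschitz map of $[0,1]$ onto itself. By (\ref{eq:m}),
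\be
m_\gamma(\rho_i,\rho_{i+1})=\min_{0\le v\le1}\,[v+\gamma(1-L_i(v))].\label{eq:legendre}
\ee
Define $G_1(u)=u$ and $G_{i+1}=L_i\circ G_i$. Each $G_i$ is Lipschitz and non-decreasing, with $G_i(0)=0$ and $G_i(1)=1$. Hence it is the distribution function of the probability density $p_i=G_i'$.

Fix $i<n$ and $\gamma$, and consider $H(u)=G_i(u)+\gamma(1-G_{i+1}(u))$. This is the convex function in brackets in (\ref{eq:legendre}), composed with the non-decreasing surjection $G_i$. There is therefore a point $u_0$ such that $H$ is non-increasing on $[0,u_0]$, non-decreasing on $[u_0,1]$, and $H(u_0)=m_\gamma(\rho_i,\rho_{i+1})$. As $H'=p_i-\gamma p_{i+1}$ almost everywhere,
$$
\int_0^1\min(p_i,\gamma p_{i+1})=\int_0^{u_0}p_i+\gamma\int_{u_0}^1p_{i+1}=H(u_0),
$$
which is (\ref{eq:links}).

Now let $P$ be any test and put $u=\trace\rho_1P$. By induction, $\trace\rho_iP\le G_i(u)$ for all $i$. Thus
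$$
\trace\rho_1P+\gamma\trace\rho_n(\id-P)\ge\int_0^up_1+\gamma\int_u^1p_n\ge m_\gamma(p_1,p_n).
$$
Minimising over $P$ gives (\ref{eq:ends}).
\qed

\textbf{Proof of Theorem \ref{th:polygon}.}
We first describe the set of classical values by a convexity argument, in the spirit of \cite{HV}. Let $\phi_i$ be the kernel of $D_i$. For $z\in[0,\infty)^n$, put
$$
W(z)=(z_1,\ldots,z_n,\phi_1(z_1,z_2),\ldots,\phi_n(z_n,z_1)).
$$
Let $C$ be the image under $W$ of the simplex $\sum_iz_i=n$. It is a compact subset of an affine hyperplane in $\mathbb{R}^{2n}$. Hence
$$
K=\{u\in\mathbb{R}^n:\ (1,\ldots,1,1-u_1,\ldots,1-u_n)\in\conv C\}
$$
is compact and convex.

For any probability densities $p_1,\ldots,p_n$, the vector $(D_i(p_i||p_{i+1}))_i$ belongs to $K$. Indeed, with $\bar p=\frac1n\sum_ip_i$, homogeneity gives
$$
\int W(p_1,\ldots,p_n)=\int_{\bar p>0}W(p_1/\bar p,\ldots,p_n/\bar p)\,\bar p\ \in\ \conv C,
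$$
and (\ref{eq:classical}) applies. Conversely, by Carath\'eodory's theorem every point of $\conv C$ is a convex combination of $2n$ points of $C$. Absorbing the weights by homogeneity shows that every $u\in K$ comes from probability vectors of length $2n$.

It remains to show that $v=(D_i(\rho_i||\rho_{i+1}))_i$ lies in $K$. The states $(1-\eta)\rho_i+\frac{\eta}{n}\sum_j\rho_j$ dominate each other with constant $M=n/\eta$. Since $K$ is closed and the $D_i$ are continuous, we may thus assume $\rho_j\le M\rho_i$ for all $i,j$.

By the separation theorem it suffices to find, for every $w\in\mathbb{R}^n$, a point $u\in K$ with $w\cdot u\ge w\cdot v$. Let $J=\{i:w_i>0\}$.

Suppose first that $|J|\ne1$. Delete from the polygon the sides indexed by $J$, and assign distinct point masses to the connected pieces that remain. Each deleted side joins two different pieces. The resulting vector $u\in K$ is therefore the indicator of $J$, and $w\cdot u\ge w\cdot v$ because $v\in[0,1]^n$.

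If $|J|=1$, relabel cyclically so that $J=\{n\}$. Proposition \ref{prop:chain} and (\ref{eq:mswap}) provide $u\in K$ with $u_i=v_i$ for $i<n$ and $u_n\ge v_n$. Again $w\cdot u\ge w\cdot v$.
\qed

\textbf{Proof of Theorem \ref{th:var}.}
The equality cases were given in Section \ref{sec:main}. Write $s_2=D(\rho_2||\sigma_2)$. Since $s_2\ge0$, only the case $s>\eps+\delta$ needs a proof. We may also assume $\eps,\delta>0$. Otherwise, apply the result to $\eps+\eta$ and $\delta+\eta$, and pass to a convergent sequence of maximisers in (\ref{eq:V}) as $\eta\to0$.

Put
$$
m(\gamma)=m_\gamma(\rho_1,\sigma_1),\qquad\tilde m(\gamma)=m_\gamma(\rho_2,\sigma_2),\qquad f(\gamma)=m(\gamma)+\eps+\gamma\delta.
$$
By (\ref{eq:mrange}) and (\ref{eq:mlip}), $\tilde m(\gamma)\le\min(1,\gamma,f(\gamma))$. By (\ref{eq:DT}), $f(1)\le1-s+\eps+\delta<1$. On the other hand, $f(\gamma)>\gamma$ for $\gamma<\eps$, and $f(\gamma)\to\infty$ as $\gamma\to\infty$. So there are numbers $0<\gamma_-<1<\gamma_+$ with
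$$
f(\gamma_-)=\gamma_-,\qquad f(\gamma_+)=1.
$$
These play the role of the clipping thresholds in Huber's robust test \cite{huber}.

Let $x_0=m(\gamma_+)$ and $y_0=m(\gamma_-)/\gamma_-$. Then $1-\eps-x_0=\gamma_+\delta$ and $1-\delta-y_0=\eps/\gamma_-$. Hence $(x_0,y_0)\in R$ and
$$
\Psi(x_0,y_0)=\int k\,d\mu,\qquad k(\gamma):=\delta\min(\gamma_+,\gamma)+\eps\min(1,\gamma/\gamma_-).
$$
We claim that
\be
\tilde m(\gamma)-k(\gamma)\le\min(m(\gamma),x_0,\gamma y_0)\qquad\mbox{for all }\gamma>0.\label{eq:pointwise}
\ee
This is checked on three intervals, using that $m(\gamma)$ is non-decreasing and $m(\gamma)/\gamma$ is non-increasing.
\begin{itemize}
\item For $\gamma\le\gamma_-$ we have $k=\gamma(1-y_0)$, so $\tilde m-k\le\gamma y_0\le m\le x_0$.
\item For $\gamma_-\le\gamma\le\gamma_+$ we have $k=\eps+\gamma\delta$, so $\tilde m-k\le m\le\min(x_0,\gamma y_0)$.
\item For $\gamma\ge\gamma_+$ we have $k=1-x_0$, so $\tilde m-k\le x_0\le m\le\gamma y_0$.
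\end{itemize}
Integrating (\ref{eq:pointwise}) against $\mu$ yields
\be
1-s_2\le\Psi(x_0,y_0)+\min(1-s,\phi(x_0,y_0)).\label{eq:twobounds}
\ee

We finish by moving $(x_0,y_0)$ onto the level set $\phi=1-s$. If $\phi(x_0,y_0)\ge1-s$, the segment from $(0,0)$ to $(x_0,y_0)$ meets this set at a point $(x,y)$. Since $\Psi$ is non-increasing in both arguments, (\ref{eq:twobounds}) gives $s-s_2\le\Psi(x_0,y_0)\le\Psi(x,y)$.

If $\phi(x_0,y_0)<1-s$, let $z=1-\eps-\delta$. Then $(z,z)\in R$ and $\phi(z,z)=z>1-s$, so the segment from $(x_0,y_0)$ to $(z,z)$ meets the level set at a point $(x,y)$. The concave function $\phi+\Psi$ equals $1$ at $(z,z)$, and is at least $1-s_2$ at $(x_0,y_0)$ by (\ref{eq:twobounds}). It is thus at least $1-s_2$ at $(x,y)$, which again means $s-s_2\le\Psi(x,y)$.
\qed

\textbf{Proof of Corollary \ref{cor:joint}.}
Let $\eps+\delta\le1$. We have $\Psi\le\Psi(0,0)$ on $R$, and also $\eps+\delta=\phi_a(\delta,\delta)+\phi_a(\eps,\eps)\le\Psi(0,0)$. Thus $V(s;\eps,\delta)\le\Psi(0,0)$ for every $s$. By Lemma \ref{lem:rep}, $\Psi(0,0)$ is the right-hand side of (\ref{eq:joint}). Exchanging the two pairs gives the absolute value, and (\ref{eq:extremal}) with $x=y=0$ gives equality. For $\eps+\delta>1$ we have $V(1;\eps,\delta)=1$.
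\qed

\textbf{Proof of Theorem \ref{th:ordinary}.}
We may assume that $S(\rho_2||\sigma_2)$ is finite. Let $q=1/M+\delta$, so that $q<1-\eps$, and consider the states
$$
\begin{array}{ll}
\hat\rho_1=\diag(1,0),&\hat\rho_2=\diag(1-\eps,\eps),\\
\hat\sigma_1=\diag(1/M,1-1/M),\qquad&\hat\sigma_2=\diag(q,1-q).
\end{array}
$$
They satisfy the hypotheses and give equality in (\ref{eq:ordinary}). (When $\eps+\delta\ge1-1/M$, the value $\log M$ is attained by taking $\hat\rho_2=\hat\sigma_2$ on the segment from $\hat\rho_1$ to $\hat\sigma_1$ instead.) Their weighted errors are
$$
m_\gamma(\hat\rho_1,\hat\sigma_1)=\min(1,\gamma/M),\qquad m_\gamma(\hat\rho_2,\hat\sigma_2)=\min(1,\gamma,\eps+\gamma q).
$$
Inserting $\sigma_1\ge\rho_1/M$ in (\ref{eq:m}) gives $m_\gamma(\rho_1,\sigma_1)\ge\min(1,\gamma/M)$. With (\ref{eq:mrange}) and (\ref{eq:mlip}), this implies
\beas
m_\gamma(\rho_2,\sigma_2)-m_\gamma(\rho_1,\sigma_1)
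&\le&\min\{\eps+\gamma\delta,\ \min(1,\gamma)-\min(1,\gamma/M)\}\\
&\le&m_\gamma(\hat\rho_2,\hat\sigma_2)-m_\gamma(\hat\rho_1,\hat\sigma_1).
\eeas
Integrating against $d\gamma/\gamma$ and using (\ref{eq:frenkel}) proves (\ref{eq:ordinary}).
\qed

\bigskip

For Theorem \ref{th:power} we need some facts about $g$. Differentiation with respect to $b$, with $a=1-b$, shows that
\be
g(x,y)=(x-y)^2\int_0^b\frac{t\,dt}{(1-t)x+ty}\qquad(x\ne y).\label{eq:gint}
\ee
The function $g$ is continuous, convex and homogeneous, and vanishes exactly on the diagonal. It therefore increases when either argument moves away from the other. Consequently (\ref{eq:scalar}) has to be checked only for $y$ strictly between $x$ and $z$. The set of exponents satisfying (\ref{eq:scalar}) is closed in $(0,\infty)$. It is also closed under decreasing the exponent, because $t\mapsto t^\theta$ is subadditive for $0<\theta<1$. Thus (\ref{eq:scalar}) holds exactly when $r\le r(a)$.

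\textbf{Proof of Theorem \ref{th:power}, parts (i) and (ii).}
We start with (ii). By (\ref{eq:gint}), $g(1,1+2\xi)\sim4g(1,1+\xi)\sim4g(1+\xi,1+2\xi)$ as $\xi\to0$. So (\ref{eq:scalar}) forces $4^r\le2$, that is, $r\le1/2$.

Let $F=g^r$. For $x,z>0$ and $y$ strictly between them,
\be
F(x,y)+F(y,z)-F(x,z)=\int_x^ydu\int_y^zdw\ \partial_u\partial_wF(u,w),\label{eq:rectangle}
\ee
where the outer integral is improper at $u=y$. The two integrals have the same orientation, so an integrand of constant sign gives that sign to the left-hand side.

Put $v=u/(au+bw)\in(0,1/a)$. Note that $v-1$ has the sign of $u-w$. At the point $(u,w)$,
$$
\begin{array}{ll}
g=(au+bw)(v\log v-v+1),\qquad&\partial_ug=\log v-a(v-1),\\
\partial_wg=b(1-v),&\partial_u\partial_wg=-b(1-av)/(au+bw).
\end{array}
$$
Therefore
\be
\partial_u\partial_wF=rb\,g^{r-2}\,[(1-r)A(v)-B(v)],\label{eq:mixed}
\ee
where
$$
A(v)=(v-1)(\log v-a(v-1)),\qquad B(v)=(1-av)(v\log v-v+1).
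$$

We claim that $A>B\ge0$ on $(0,1/a]\setminus\{1\}$. The second inequality is clear. For fixed $v$, the difference $A-B$ is affine in $a$, so it suffices to check its positivity at $a=0$ and $a=\min(1,1/v)$. Its values there are
$$
\begin{array}{ll}
v-1-\log v&(a=0),\\
(v-1)(\log v-1+1/v)&(v>1,\ a=1/v),\\
(1-v)\,[2(v-1)-(1+v)\log v]\qquad&(v<1,\ a=1).
\end{array}
$$
These are positive because $1-1/v<\log v<v-1$ for $v\ne1$, and $-\log v>2(1-v)/(1+v)$ for $v<1$.

The ratio $B/A$ extends continuously to $[0,1/a]$, with value $0$ at $v=0$ and $1/2$ at $v=1$. Its maximum is thus less than $1$. For $r=1-\max(B/A)$, formulas (\ref{eq:rectangle}) and (\ref{eq:mixed}) give (\ref{eq:scalar}) for positive arguments, and continuity covers the rest. Hence $r(a)>0$.

Now let $r=1/2$. Taylor expansion gives
$$
\textstyle\frac12A(1+\xi)-B(1+\xi)=\frac1{12}(4a-1)\,\xi^3+O(\xi^4).
$$
If $a\ne1/4$, this is negative for small $\xi$ of one sign. Choosing $x$ and $z$ close together and in the corresponding order makes (\ref{eq:rectangle}) negative. Hence $r(a)<1/2$.

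If $a=1/4$, the function $E=4A-8B$ satisfies
\beas
E(v)&=&2(v^2-2v-2)\log v+3(v-1)(3-v),\\
E'(v)&=&4(v-1)(\log v-1+1/v).
\eeas
Since $E(1)=0$ and $E'$ has the sign of $v-1$, we get $E\ge0$. Thus (\ref{eq:rectangle}) is non-negative and $r(1/4)=1/2$.

For (i), note that $\ell\,S_a(p||q)=\sum_jg(p_j,q_j)$ for probability vectors. If $r\le r(a)$, then (\ref{eq:scalar}) and Minkowski's inequality with exponent $1/r$ give (\ref{eq:power}) for probability vectors. Theorem \ref{th:polygon}, with $n=3$, $D_1=D_2=S_a$ and $D_3(\tau||\rho)=S_a(\rho||\tau)$, extends it to all states.

Conversely, the states $\omega_x=\diag(\eta x,1-\eta x)$ satisfy $\ell\,S_a(\omega_x||\omega_y)=\eta g(x,y)+O(\eta^2)$ as $\eta\to0$. Any violation of (\ref{eq:scalar}) thus gives a violation of (\ref{eq:power}).
\qed

The asymptotics require uniform estimates for the two short sides of a scalar triangle.
\begin{lemma}\label{lem:sides}
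Let $x,z\ge0$ be distinct, $0<\lambda<1$ and $y=(1-\lambda)x+\lambda z$. Put $\alpha=g(x,y)/g(x,z)$ and $\beta=g(y,z)/g(x,z)$, so that $0<\alpha,\beta\le1$. Then
\bea
\beta\ge\frac{b(1-\lambda)^2}{2(b+\lambda)},&\qquad1-\beta\le3\sqrt{\lambda/b}&\qquad\mbox{for all }a,\label{eq:s1}\\
\alpha\ge\lambda^2/2,&\qquad1-\alpha\le3(1-\lambda)&\qquad\mbox{for }a\ge1/2,\label{eq:s2}\\
\alpha\ge\lambda^2/(4\ell),&\qquad1-\alpha\le2\sqrt{\beta/a}&\qquad\mbox{for }a\le1/5.\label{eq:s3}
\eea
\end{lemma}
\textbf{Proof.}
Let $w_t=(1-t)x+tz$, and let $\nu$ be the probability measure on $(0,b)$ with density proportional to $t/w_t$. This density is non-decreasing. Since $(1-t)y+tz\le(1+\lambda/t)w_t$, formula (\ref{eq:gint}) and Chebyshev's integral inequality give
$$
\frac{\beta}{(1-\lambda)^2}\ge\int\frac{t}{t+\lambda}\,d\nu\ge\frac1b\int_0^b\frac{t\,dt}{t+\lambda}=:I.
$$
Clearly $I\ge b/(2(b+\lambda))$. From $\lambda/(t+\lambda)\le\frac12\sqrt{\lambda/t}$ we get $1-I\le\sqrt{\lambda/b}$. Hence $1-\beta\le2\lambda+\sqrt{\lambda/b}$, and (\ref{eq:s1}) follows.

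For $t\le1/2$ we have $(1-t)x+ty\le(2-\lambda)w_t$. If $a\ge1/2$, this gives $\alpha\ge\lambda^2/(2-\lambda)\ge\max(\lambda^2/2,\lambda^3)$, which implies (\ref{eq:s2}).

Let $a\le1/5$. If $x<z$, then $\alpha\ge\lambda^2$ by (\ref{eq:gint}) and $\beta\ge a(1-\lambda)^2$ by (\ref{eq:s1}). These imply (\ref{eq:s3}). If $x>z$, normalise to $x=1$. From (\ref{eq:gint}),
$$
g(u,w)\ge\frac{b^2(u-w)^2}{2u}\quad(u>w),\qquad g(1,z)\le\ell\,(1-z)^2.
$$
Hence $\alpha\ge b^2\lambda^2/(2\ell)\ge\lambda^2/(4\ell)$. Put $Y=a+by\ge y$ and $Z=a+bz\ge a$. Using $\log(Y/Z)\le(Y-Z)/\sqrt{YZ}$, we obtain
\beas
g(1,z)-g(1,y)&=&\int_Z^Y\frac{1-u}{u}\,du\ \le\ \frac{(1-Z)(Y-Z)}{\sqrt{YZ}}\\
&\le&\frac{b^2(1-z)(y-z)}{\sqrt{ay}}\ \le\ 2\sqrt{g(1,z)\,g(y,z)/a}.
\eeas
Division by $g(1,z)$ completes the proof of (\ref{eq:s3}).
\qed

\textbf{Proof of Theorem \ref{th:power}, part (iii).}
In the notation of Lemma \ref{lem:sides}, (\ref{eq:scalar}) says that $\alpha^r+\beta^r\ge1$. Since $r\le1$, either of the inequalities $1-\beta\le\alpha^r$ and $1-\alpha\le\beta^r$ is sufficient.

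\emph{The limit $a\to0$.} Fix $\kappa>0$ and let $r=\kappa(\log\ell)/\ell$, so that $r\to0$ and $a^r=\ell^{-\kappa}$.

Suppose $\kappa<1$, and fix $\eta$ with $1<\eta<1/\kappa$. For all sufficiently small $a$, the following hold uniformly in $x,y,z$, by (\ref{eq:s1}) and (\ref{eq:s3}).
\begin{itemize}
\item If $\beta\le a^\eta$, then $1-\alpha\le2\beta^{(1-1/\eta)/2}\le\beta^r$.
\item If $\lambda\le1/\ell$, then $1-\beta\le4\sqrt\lambda\le(\lambda^3/4)^r\le\alpha^r$.
\item Otherwise, $1-\alpha^r\le r\log(1/\alpha)\le r\log(4\ell^3)\le\ell^{-\kappa\eta}\le\beta^r$.
\end{itemize}
Thus $r\le r(a)$ for small $a$.

Suppose $\kappa>1$. Fix $\theta$ with $1/\kappa<\theta<1$ and take $(x,y,z)=(1,a^\theta,0)$. Then $\alpha\to\theta$ and $\beta=a^\theta$. Hence $1-\alpha^r\sim r\log(1/\theta)$, whereas $\beta^r=\ell^{-\kappa\theta}=o(r)$. Thus $r>r(a)$ for small $a$.

\emph{The limit $a\to1$.} Fix $\kappa>0$ and let $r=\kappa/\log(1/b)$, so that $r\to0$ and $b^r=\exp(-\kappa)=:q$. The condition $\kappa<\log(3\sqrt3/2)$ is equivalent to $q>2/(3\sqrt3)$.

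Suppose $q>2/(3\sqrt3)$. For all sufficiently small $b$, the following hold uniformly in $x,y,z$, by (\ref{eq:s1}) and (\ref{eq:s2}).
\begin{itemize}
\item If $\lambda\le b^2$, then $1-\beta\le3\lambda^{1/4}\le(\lambda^2/2)^r\le\alpha^r$.
\item If $\lambda\ge1-b$, then $1-\alpha\le3(1-\lambda)\le((1-\lambda)^3/4)^r\le\beta^r$.
\item If $1/2\le\lambda\le1-b$, then $\alpha^r+\beta^r\ge8^{-r}+4^{-r}q^3>1$.
\item If $b^2\le\lambda\le1/2$, then $\beta\ge\min(1,b/\lambda)/16$. With $X=\lambda^r\ge q^2$, the arithmetic-geometric mean inequality gives
\beas
\alpha^r+\beta^r&\ge&16^{-r}\,(X^2+\min(1,q/X))\\
&\ge&16^{-r}\min(1+q^4,\ 3(q/2)^{2/3})\ >\ 1.
\eeas
\end{itemize}
Thus $r\le r(a)$ for $a$ close to $1$.

Suppose $q<2/(3\sqrt3)$. Let $\theta=(\log3)/(2\kappa)\in(0,1)$ and take $(x,y,z)=(b,b^\theta,1)$. For $a\ge1/2$, formula (\ref{eq:gint}), whose integrand is non-decreasing in $t$, shows that $g(u,w)$ is within a factor $2$ of $b^2(u-w)^2/(u+bw)$. So, as $b\to0$, the ratios $\alpha/b^{2\theta}$ and $\beta/b^{1-\theta}$ stay between two positive constants. It follows that
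$$
\alpha^r+\beta^r\ \to\ q^{2\theta}+q^{1-\theta}=\textstyle\frac13+\sqrt3\,q<1.
$$
Thus $r>r(a)$ for $a$ close to $1$.
\qed

\end{document}
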